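\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Isometric Immersions of Positively-Curved Discs and Annuli Beyond Total Curvature $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Moshe and Sharon proposed that a rotationally symmetric disc or annulus of positive curvature has no isometric configuration in $\R^3$, symmetric or not, once its total curvature exceeds $4\pi$. We prove this for discs, in the class $W^{2,2}$, and disprove it for annuli. A disc of total curvature $4\pi$ is rigid, and its elastic energy is of bending order if and only if the total curvature is less than $4\pi$. In contrast, every sufficiently narrow annulus of curvature one has an analytic isometric embedding, whatever its total curvature. For wide annuli we show that the threshold cannot be crossed near the surface of revolution. All the obstructions follow from one pointwise lower bound on the second fundamental form.
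\end{abstract}

\tableofcontents

\section{Introduction}

A non-Euclidean plate is a thin elastic sheet whose rest distances, set for example by growth or by swelling, define a Riemannian metric $g$ on a surface $\M$ \cite{KES07,ESK09}. Its behavior at small thickness $h$ is decided by a geometric question. The minimal energy per unit thickness is $O(h^2)$, the order of pure bending, exactly when $(\M,g)$ has an isometric immersion in $\R^3$ of class $W^{2,2}$ \cite{LP11}. If the Gaussian curvature $K$ is positive, then such immersions exist locally, so any obstruction is global.

Zhang, Moshe and Sharon \cite{ZMS26} recently studied growing discs and annuli with metrics of the form
\begin{equation}
\label{eq:metric}
g = dr^2+\phi(r)^2\,d\theta^2, \qquad K=-\phi''/\phi>0 .
\end{equation}
Their annuli are the \emph{bands}
\begin{equation}
\label{eq:band}
\B(A,w)=(-w,w)\times\R/2\pi A\Z, \qquad \phi(r)=\cos r,
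\end{equation}
where $A>0$ and $0<w<\pi/2$. For both topologies, the realization of $g$ as an embedded surface of revolution ends when the total curvature $\Theta=\int_\M K$ reaches $4\pi$. There the edge becomes a \emph{horizon}: the normal is constant along it, and one principal curvature diverges. For $\Theta>4\pi$, experiments and simulations show dimples that focus stress.

It was proposed in \cite{ZMS26} that the sheet is rigid at $\Theta=4\pi$, and that it has no smooth isometric embedding beyond this value. As the authors point out, their argument concerns perturbations of the surface of revolution and is not a proof; the existence of non-symmetric embeddings was left open. In this paper we answer this question. The answer depends on the topology.

\paragraph{Description of main results}
(i) For discs the proposal is correct (Theorem~\ref{thm:disc}). If $\Theta>4\pi$, then there is no isometric immersion, even of class $W^{2,2}_{\rm loc}$. If $\Theta=4\pi$, then the surface of revolution is the only one, and its bending energy is infinite. Thus, the elastic energy is $O(h^2)$ if and only if $\Theta<4\pi$ (Corollary~\ref{cor:energy}).

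(ii) For annuli the proposal is false (Theorem~\ref{thm:embedding}). There is a constant $w_*>0$ such that every band with $w\le w_*$ has an analytic isometric embedding. The total curvature of these bands, $\Theta=4\pi A\sin w$, takes every positive value.

(iii) A weaker form of the proposal does hold for annuli (Theorem~\ref{thm:band}). In every isometric immersion of a band, the curvature $\kappa$ and the torsion $\tau$ of the equator $\{r=0\}$ satisfy
\[
\kappa^2\ge \sin^2w+\tau^2\tan^2w .
\]
The resulting bound $\kappa\ge\sin w$ is asymptotically optimal for narrow bands. If $\Theta>4\pi$, then the total curvature of the equator exceeds $4\pi\sin w$. For $w>\pi/6$ this excludes all configurations near the surface of revolution.

The obstructions have a common origin. At each point, the second fundamental form of an immersion agrees with that of exactly one helicoidal surface carrying the same metric. We show that this helicoidal surface cannot have horizons on both sides of the point within $\M$ (Proposition~\ref{prop:horizon}).

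\paragraph{Comparison with previous results}
Gromov and Rokhlin \cite{GR70} constructed a positively-curved disc with no $C^2$ isometric immersion. Hong studied boundary value problems for positively-curved discs, including symmetric ones with $\Theta<4\pi$; see \cite{Hon01} and the survey \cite{Hon02}. The argument of \cite{ZMS26} builds on the analysis of rigidifying curves in \cite{AS17}. We are not aware of an earlier determination of the threshold for the discs \eqref{eq:metric}, or of embeddings of the bands \eqref{eq:band} beyond it.

Several of our tools are classical. Lemma~\ref{lem:index} is the index lemma of Cohn-Vossen \cite{CV27}; for this method, and for the bending of convex surfaces with boundary, see \cite{Hop83,Vek62,Fom64}. The helicoidal surfaces are due to Bour \cite{Bou62}. Comparing a solution with the member of a model family that matches it at a point is an idea that goes back to Hopf, and was developed by G\'alvez and Mira \cite{GM20}. The rescaling in Section~\ref{sec:embedding} is in the spirit of Poznyak's small-parameter method for negative curvature \cite{Poz73}. What we add is the use of the horizons of the model surfaces as boundary conditions. This turns the index count into a pointwise inequality, which needs no assumption on the immersion at the boundary.

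\paragraph{Physical interpretation}
For a disc, the frustration observed in \cite{ZMS26} is a property of the metric: no configuration with finite bending energy is free of stretching. For an annulus such configurations exist, and for a narrow one they can be chosen without self-contact. In a wide annulus they are separated from the symmetric state by a jump in the total curvature of the equator. This may explain why they were not observed.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} introduces the helicoidal solutions and proves the comparison principle. Section~\ref{sec:disc} treats discs. Section~\ref{sec:band} derives necessary conditions for immersions of bands, and Section~\ref{sec:embedding} constructs embeddings of narrow bands. Section~\ref{sec:discussion} discusses extensions and the questions that remain open.

\section{The Gauss--Codazzi equations and helicoidal solutions}
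\label{sec:prelim}

By an \emph{isometric immersion} we mean a map $f\in W^{2,2}_{\rm loc}(\M;\R^3)$ that induces the metric $g$ almost everywhere. This includes all $C^2$ isometric immersions. We rely on the following regularity result.

\begin{theorem}[Hornung--Vel\v{c}i\'c \cite{HV18}]
\label{thm:HV}
An isometric immersion is $C^\infty$ on every open set where $g$ is smooth and $K>0$.
\end{theorem}

We call a smooth, positive-definite, symmetric tensor satisfying the Gauss and Codazzi equations a \emph{positive solution}. By Theorem~\ref{thm:HV}, the second fundamental form $\II$ of an isometric immersion is a positive solution, for a suitable choice of the unit normal $\n$.

In this section, $\M=(r_1,r_2)\times\R/P\Z$ carries a metric \eqref{eq:metric}, with $\phi$ smooth and positive. Let $e_1=\partial_r$ and $e_2=\phi^{-1}\partial_\theta$, and write
\[
L=\II(e_1,e_1),\qquad M=\II(e_1,e_2),\qquad N=\II(e_2,e_2).
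\]
Identifying $e_1,e_2$ with their images under an immersion, we have
\begin{equation}
\label{eq:frame}
\begin{aligned}
\partial_re_1&=L\,\n, &\qquad \partial_\theta e_1&=\phi'e_2+\phi M\,\n,\\
\partial_re_2&=M\,\n, &\qquad \partial_\theta e_2&=-\phi'e_1+\phi N\,\n .
\end{aligned}
\end{equation}
The Gauss and Codazzi equations are
\begin{equation}
\label{eq:GC}
LN-M^2=K,\qquad (\phi^2M)_r=\phi L_\theta,\qquad (\phi N)_r-\phi'L=M_\theta .
\end{equation}

It is convenient to replace $L,M,N$ by two functions, $b$ and $c>0$, defined by
\begin{equation}
\label{eq:bc}
b=\phi^2M,\qquad c^2=\phi'^2+\phi^2(M^2+N^2).
\end{equation}
By \eqref{eq:frame}, $c$ is the angular speed of the frame $(e_1,e_2,\n)$ with respect to $\theta$. Set
\[
V_b(r)=\phi'(r)^2+b^2/\phi(r)^2 .
\]
Positive-definite tensors satisfying the Gauss equation correspond bijectively to pairs $(b,c)$ with $c^2>V_b$, through
\begin{equation}
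\label{eq:inverse}
M=\frac{b}{\phi^2},\qquad N=\frac{\sqrt{c^2-V_b}}{\phi},\qquad L=\frac{K+M^2}{N}.
\end{equation}

\begin{lemma}
\label{lem:system}
The tensor \eqref{eq:inverse} is a positive solution if and only if
\begin{equation}
\label{eq:system}
b_r=\phi L_\theta,\qquad (c^2)_r=2\phi\,(NM_\theta+ML_\theta).
\end{equation}
\end{lemma}

\begin{proof}
The first equation is the first Codazzi equation. Assume that it holds. Then
\[
(\phi^2M^2)_r=(b^2/\phi^2)_r=2\phi ML_\theta-2\phi\phi'M^2 .
\]
Since $(\phi'^2)_r=-2K\phi\phi'$ and $K+M^2=LN$,
\[
(c^2)_r=2\phi N\big((\phi N)_r-\phi'L\big)+2\phi ML_\theta .
\]
As $N>0$, the second equation in \eqref{eq:system} is equivalent to the second Codazzi equation.
\end{proof}

In particular, every pair of \emph{constants} $(b,c)$ defines a positive solution $\II_{b,c}$ on the set $\{V_b<c^2\}$. These are the second fundamental forms of Bour's helicoidal surfaces. We use them only as tensors, so it does not matter whether the corresponding surfaces close up. A boundary circle of $\{V_b<c^2\}$ in $\M$ is called a \emph{horizon} of $\II_{b,c}$. At a horizon, $\II_{b,c}(e_2,e_2)$ tends to zero.

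If $cP/2\pi$ is a positive integer, then $\II_{0,c}$ is the second fundamental form of the isometric immersion
\begin{equation}
\label{eq:revolution}
f_c(r,\theta)=\Big(\frac{\phi}{c}\cos c\theta,\ \frac{\phi}{c}\sin c\theta,\ \int\sqrt{1-\phi'^2/c^2}\,dr\Big),
\end{equation}
which is defined where $|\phi'|<c$. It covers a surface of revolution $cP/2\pi$ times.

The next lemma does not require symmetry. We include its proof in order to fix the sign of the index.

\begin{lemma}[Cohn-Vossen]
\label{lem:index}
Let $\II$ and $\II'$ be positive solutions on a connected Riemannian surface, and suppose that $B=\II-\II'$ does not vanish identically. Then the zeros of $B$ are isolated, and $\det B<0$ elsewhere. If $X$ is a non-vanishing vector field near a zero of $B$, then the one-form $B(X,\cdot)$ has negative index at that zero.
\end{lemma}

\begin{proof}
Since $\det\II=\det\II'$, the tensor $B$ is trace-free with respect to the metric $\II+\II'$. In isothermal coordinates $z=x+iy$ for this metric,
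\[
B=\alpha\,(dx^2-dy^2)+2\beta\,dx\,dy ,
\]
hence $\det B<0$ wherever $B\neq0$. Let $q=\alpha-i\beta$. The Codazzi equations for $B$ state that $\alpha_y-\beta_x$ and $\alpha_x+\beta_y$ are linear combinations of $\alpha$ and $\beta$ with smooth coefficients. Thus, locally, $|q_{\bar z}|\le C|q|$.

By the similarity principle \cite[Chapter~III]{Vek62}, such a function has locally the form $q=e^{s}F$, with $s$ continuous and $F$ holomorphic. The set of non-isolated zeros of $B$ is therefore open and closed, hence empty. The coefficients of $B(\partial_x,\cdot)$ form the complex number $\bar q$, so its index is minus the order of the zero of $F$. Finally, $X$ is homotopic to $\partial_x$ through non-vanishing fields on a small disc, and $B$ is non-degenerate away from its zero. It follows that $B(X,\cdot)$ has the same index.
\end{proof}

\begin{proposition}[Comparison principle]
\label{prop:horizon}
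Let $\II$ be a positive solution on $\M$, and let $x_0\in\M$. Let $b,c$ be the values of \eqref{eq:bc} at $x_0$, and let $J$ be the component of $\{r: V_b(r)<c^2\}$ containing $r(x_0)$. Then $J$ is not relatively compact in $(r_1,r_2)$.
\end{proposition}

\begin{proof}
Suppose that $J=(r_-,r_+)$, with $r_1<r_-<r_+<r_2$. On $J\times\R/P\Z$ define
\[
B=\II-\II_{b,c},\qquad \eta=B(e_2,\cdot).
\]
By the choice of $b$ and $c$, $B(x_0)=0$. The function $N$ has a positive lower bound on $[r_-,r_+]\times\R/P\Z$, whereas $\II_{b,c}(e_2,e_2)\to0$ as $r\to r_\pm$. Hence $\eta(e_2)>0$ near both horizons, and in particular $B\not\equiv0$.

Take a closed annulus containing $x_0$ in its interior, bounded by two parallels on which $\eta(e_2)>0$. In the coordinates $(r,\theta)$, the winding number of $\eta$ is zero on each of them. The indices of the zeros of $\eta$ in this annulus therefore sum to zero. By Lemma~\ref{lem:index} they are all negative, and $x_0$ is one of these zeros. This is a contradiction.
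\end{proof}

\section{Discs}
\label{sec:disc}

Let $D_R=\{r<R\}$ be a disc with metric \eqref{eq:metric} and $P=2\pi$. We assume that $\phi\in C^\infty([0,R])$, that $\phi(0)=0$ and $\phi'(0)=1$, and that $\phi>0$ and $\phi''<0$ on $(0,R]$. The total curvature is
\[
\Theta=2\pi\,(1-\phi'(R)).
\]
We call the disc \emph{regular} if $g$ is smooth at the center and $K>0$ there. Regularity is not needed for non-existence. This matters because the disc simulated in \cite{ZMS26} has curvature proportional to $r$.

\begin{theorem}[Discs]
\label{thm:disc}\
\begin{enumerate}
\item If $\Theta>4\pi$, then $D_R$ has no isometric immersion. More precisely, every isometric immersion of the punctured disc $\{0<r<R\}$ satisfies, near the center,
\begin{equation}
\label{eq:cone}
|\II|^2\ge\frac{\Theta\,(\Theta-4\pi)}{4\pi^2\,r^2}.
\end{equation}
\item If $\Theta=4\pi$ and $D_R$ is regular, then the surface of revolution $f_1$ is the only isometric immersion of $D_R$, up to isometries of $\R^3$. It satisfies $\int_{D_R}|\II|^2=\infty$.
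\item If $\Theta<4\pi$ and $D_R$ is regular, then $f_1$ is a smooth isometric embedding of the closed disc.
\end{enumerate}
\end{theorem}

The third item is classical, and is included for completeness.

\subsection{A pointwise bound}

\begin{proposition}
\label{prop:punctured}
Suppose that $c_*=-\phi'(R)>0$. Then every positive solution on the punctured disc satisfies $c\ge c_*$ everywhere.
\end{proposition}

\begin{proof}
Suppose that the open set $U=\{c<c_*\}$ is non-empty. Let $x_0\in U$, and let $b,c,J$ be as in Proposition~\ref{prop:horizon}. Since $V_b\ge\phi'^2>c^2$ near $r=R$, the interval $J$ stays away from $R$. If $b\ne0$, then $V_b\to\infty$ as $r\to0$, and $J$ also stays away from $0$. This is excluded by Proposition~\ref{prop:horizon}. Thus $b$ and $M$ vanish on $U$.

By \eqref{eq:system}, $L_\theta=0$ and $c_r=0$ on $U$. Since $N=K/L$ there, also $c_\theta=0$. Hence $c$ equals a constant $c_0<c_*$ on a component of $U$. By continuity this component is closed, so it is the entire punctured disc. But $c>|\phi'|$ everywhere, and $|\phi'(r)|\to c_*$ as $r\to R$. This is a contradiction.
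\end{proof}

\begin{remark}
If $c_*$ is a positive integer, then the immersion $f_{c_*}$ of the punctured disc attains equality everywhere.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:disc}}

Suppose that $\Theta>4\pi$, so that $c_*=\Theta/2\pi-1>1$. Near the center, $|\phi'|\le1$ and $\phi\le r$. By \eqref{eq:bc} and Proposition~\ref{prop:punctured},
\[
|\II|^2\ge M^2+N^2\ge\frac{c_*^2-\phi'^2}{\phi^2}\ge\frac{c_*^2-1}{r^2},
\]
which is \eqref{eq:cone}. Thus $\II$ is not square-integrable near the center, and the first item follows.

Suppose now that $D_R$ is regular and $\Theta\le4\pi$. Then $\phi$ extends to a smooth odd function. It follows that $\phi/r$ and $(1-\phi'^2)/r^2$ are smooth functions of $r^2$, the latter having the value $K(0)>0$ at the center. Hence $f_1$ is smooth at the center. Since $|\phi'|<1$ on $(0,R)$, its third component increases strictly with $r$, and $f_1$ is an embedding. If $\Theta<4\pi$, then $|\phi'(R)|<1$ as well. This proves the third item.

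Let $\Theta=4\pi$, and let $\II$ be the second fundamental form of an isometric immersion of $D_R$. Set $B=\II-\II_{0,1}$, and suppose that $B\not\equiv0$. By Lemma~\ref{lem:index}, there is a small parallel $C$ such that $B$ has no zeros on or inside $C$, except possibly the center.

We compute winding numbers along $C$ in Cartesian coordinates $(x,y)$. By Lemma~\ref{lem:index}, the winding number of $B(\partial_x,\cdot)$ is at most $0$. The field $e_2$ has winding number $1$, and $\det B<0$ on $C$. Hence the winding number of $B(e_2,\cdot)$ is that of $B(\partial_x,\cdot)$ minus one, and is at most $-1$. The form $d\theta$ has winding number $1$. Consequently, $B(e_2,\cdot)$ is a negative multiple of $d\theta$ at some point of $C$. At that point,
\[
M=0\qquad\text{and}\qquad 0<N<\sqrt{1-\phi'^2}\big/\phi ,
\]
so that $c<1=c_*$. This contradicts Proposition~\ref{prop:punctured}.

Thus $\II=\II_{0,1}$, and the immersion is congruent to $f_1$. Finally, $L^2=K^2\phi^2/(1-\phi'^2)$ is comparable to $(R-r)^{-1}$ near the boundary, since $\phi'(R)=-1$ and $\phi''(R)\ne0$. Hence $\int|\II|^2=\infty$. \qed

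\subsection{The elastic energy}

Endow $\M\times(-h/2,h/2)$ with the metric $G=g+dz^2$. The energy per unit thickness of a configuration $u$ is
\[
E_h(u)=\frac1h\int_{\M\times(-h/2,h/2)}\dist^2\big(du,\mathrm{SO}(G)\big)\,d\mathrm{Vol}_G ,
\]
where $\mathrm{SO}(G)$ consists of the orientation-preserving linear isometries into $\R^3$. Let $\M$ be a smooth bounded planar domain, with $g$ smooth up to the boundary. Lewicka and Pakzad \cite{LP11} proved that $\inf E_h=O(h^2)$ if $g$ has an isometric immersion in $W^{2,2}(\M;\R^3)$, and that $h^{-2}\inf E_h\to\infty$ otherwise.

\begin{corollary}
\label{cor:energy}
For a regular disc, $\inf E_h=O(h^2)$ if $\Theta<4\pi$, and $h^{-2}\inf E_h\to\infty$ if $\Theta\ge4\pi$. Moreover, if $D_R$ has total curvature $4\pi$, then the infimum of $\int_{D_\rho}|\II|^2$ over isometric immersions of $D_\rho$ tends to infinity as $\rho\uparrow R$.
\end{corollary}

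\begin{proof}
The first statement follows from Theorem~\ref{thm:disc} and the result just quoted. For the second, suppose that $\rho_j\uparrow R$, and that isometric immersions $f^j$ of $D_{\rho_j}$ have bounded bending energy. Their Riemannian Hessians are $\II\,\n$. Hence, after translations, a subsequence converges weakly in $W^{2,2}_{\rm loc}(D_R)$ and strongly in $W^{1,2}_{\rm loc}(D_R)$. The limit is an isometric immersion of $D_R$, and by lower-semicontinuity its bending energy is finite. This contradicts the second item of Theorem~\ref{thm:disc}.
\end{proof}

\section{Bands: necessary conditions}
\label{sec:band}

The band $\B(A,w)$ has curvature one and total curvature $\Theta=4\pi A\sin w$. If $\Theta\le4\pi$, then $f_{1/A}$ embeds it as a surface of revolution. For every $\Theta$ it is \emph{immersed} by $f_{m/A}$, where $m$ is an integer larger than $A\sin w$. For $m\ge2$ these immersions are not injective.

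The equator $\{r=0\}$ is a closed geodesic, parametrized by arclength. By \eqref{eq:frame}, its image under an isometric immersion has principal normal $\n$, curvature $\kappa=N>0$ and torsion $\tau=\pm M$. We denote its total curvature by
\[
2\pi\lambda=\int_0^{2\pi A}\kappa\,d\theta .
\]
Fenchel's theorem \cite{Fen29} states that $\lambda\ge1$, with equality only for convex plane curves.

\begin{theorem}[Immersed bands]
\label{thm:band}
Let $f$ be an isometric immersion of $\B(A,w)$.
\begin{enumerate}
\item At every point of the equator,
\begin{equation}
\label{eq:kappa}
\kappa^2\ge\sin^2w+\tau^2\tan^2w .
\end{equation}
In particular, $\Theta\le4\pi\lambda$.
\item The total curvatures of the band and of the equator satisfy
\begin{equation}
\label{eq:gap}
\Big(\frac{\Theta}{4\pi}\Big)^2-1\le\frac{(\lambda^2-1)(\lambda^2-4\sin^2w)}{\lambda^2\cos^2w}.
\end{equation}
Hence, if $\Theta>4\pi$, then $\lambda>2\sin w$.
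\item If $\Theta=4\pi$ and $\lambda<2\sin w$, then $f$ is congruent to $f_{1/A}$.
\end{enumerate}
\end{theorem}

\begin{proof}\
\begin{enumerate}
\item
At a point of the equator, $b^2=\tau^2$ and $c^2=\kappa^2+\tau^2$. The function
\[
V_b(r)=\sin^2r+\tau^2/\cos^2r
\]
is even, and increases on $[0,w]$. If $c^2<V_b(w)$, then $\{V_b<c^2\}$ is relatively compact in $(-w,w)$, contrary to Proposition~\ref{prop:horizon}. Thus $c^2\ge V_b(w)$, which is \eqref{eq:kappa}. Integrating $\kappa\ge\sin w$ gives $\lambda\ge A\sin w$.

\item
Parametrize the unit tangent $T$ of the equator by $u\in\R/2\pi\lambda\Z$, where $du=\kappa\,d\theta$. Denote averages over $u$ by $\langle\cdot\rangle$, and let $k=\tau/\kappa$. By the Frenet equations, $|T_u|=1$ and $|T_{uu}+T|=|k|$. Inequality \eqref{eq:kappa} reads
\[
\frac{\sin w}{\kappa}\le\sqrt{1-k^2\tan^2w}.
\]
Since $A=\lambda\langle1/\kappa\rangle$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:fourier} give
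\[
\begin{split}
\Big(\frac{\Theta}{4\pi}\Big)^2=A^2\sin^2w
&\le\lambda^2\big(1-\langle k^2\rangle\tan^2w\big)\\
&\le\lambda^2-(\lambda^2-1)(4\lambda^{-2}-1)\tan^2w .
\end{split}
\]
Subtracting one from both sides yields \eqref{eq:gap}. If $\Theta>4\pi$, then the right-hand side of \eqref{eq:gap} is positive. Since $\lambda\ge1$, this forces $\lambda>2\sin w$.

\item
Under these assumptions, \eqref{eq:gap} forces $\lambda=1$. Since $\kappa\ge\sin w=1/A$ on a curve of length $2\pi A$, we obtain $\kappa\equiv\sin w$. By \eqref{eq:kappa}, $\tau\equiv0$. Thus $\II=\II_{0,1/A}$ along the whole equator. By Lemma~\ref{lem:index} the two tensors coincide everywhere.\qedhere
\end{enumerate}
\end{proof}

The first item identifies the origin of the number $4\pi$ for bands: it is twice the total curvature of a convex plane curve. The other two items give a rigidity statement when $w>\pi/6$. In that range, an immersion with $\Theta\ge4\pi$ is either the surface of revolution at its horizon, or satisfies $\lambda\ge2\sin w>1$.

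\section{Bands: embeddings beyond the horizon}
\label{sec:embedding}

In this section we show that a narrow band can cross the horizon if its equator leaves the plane.

\begin{theorem}[Embedded bands]
\label{thm:embedding}\
\begin{enumerate}
\item There is a constant $w_*>0$ such that for all $w\le w_*$ and all $A>0$, the closure of $\B(A,w)$ has a real-analytic isometric embedding in $\R^3$.
\item Let $\Theta>0$, and let $\Gamma$ be an embedded closed analytic curve of length $2\pi$, whose curvature exceeds $\Theta/4\pi$ everywhere. Then, for all large $A$, the closure of the band with $4\pi A\sin w=\Theta$ has a real-analytic isometric embedding that maps the equator onto $A\Gamma$.
\end{enumerate}
\end{theorem}

By \eqref{eq:kappa}, the conclusion of the second item fails for every $A$ if the curvature of $\Gamma$ is less than $\Theta/4\pi$ at some point. By Lemma~\ref{lem:circle}, the item applies with some $\Theta>4\pi$ to curves that are arbitrarily close to a circle.

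\subsection{Bands along a prescribed curve}

\begin{definition}
\label{def:uniform}
A family of closed analytic curves, parametrized by arclength $\sigma$, is \emph{uniform} if there are positive constants $k_0,\delta,C_0$ such that every curve $\Gamma$ in the family satisfies the following conditions:
\begin{enumerate}
\item Its curvature satisfies $k\ge k_0$.
\item The function $k^2$ and the torsion $t$ extend holomorphically to $|\operatorname{Im}\sigma|<\delta$, and are bounded there by $C_0$.
\item The distance along $\Gamma$ satisfies $\dist(\sigma,\sigma')\le C_0|\Gamma(\sigma)-\Gamma(\sigma')|$.
\end{enumerate}
\end{definition}

No bound on the length is required.

\begin{proposition}
\label{prop:strip}
Given a uniform family and $0<y_0<k_0$, there is an $\e_0>0$ with the following property. Let $\Gamma$ be in the family, let $\e\le\e_0$, and set
\[
2\pi A=\operatorname{length}(\Gamma)/\e,\qquad w=\e y_0 .
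\]
Then the closure of $\B(A,w)$ has a real-analytic isometric embedding $f$, with $f(0,\theta)=\e^{-1}\Gamma(\e\theta)$.
\end{proposition}

\begin{proof}
All the constants in this proof depend only on $k_0,\delta,C_0$ and $y_0$.

\emph{Step 1: rescaling.} We solve \eqref{eq:system} with the data $N=\e k(\e\theta)$ and $M=\e t(\e\theta)$ on the equator. Introduce the variables
\[
y=r/\e,\qquad \sigma=\e\theta,\qquad p=(c^2-b^2)/\e^2,
\]
and write $\phi=\cos\e y$ and $s=\e^{-1}\sin\e y$. Formulas \eqref{eq:inverse} become $M=b/\phi^2$, $N=\e n$ and $L=\ell/\e$, where
\begin{equation}
\label{eq:nl}
n=\frac1\phi\sqrt{p-s^2(1+b^2/\phi^2)},\qquad \ell=\frac{1+M^2}{n}.
\end{equation}
Using $L_\theta=\ell_\sigma$ and $M-b=\e^2s^2b/\phi^2$, the system \eqref{eq:system} takes the form
\begin{equation}
\label{eq:scaled}
b_y=\e\,\phi\,\ell_\sigma,\qquad
p_y=2\e\,\phi\Big(nM_\sigma+\frac{s^2b}{\phi^2}\,\ell_\sigma\Big).
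\end{equation}
For $U=(b,p)$, this is a problem of the form
\[
U_y=\e\,\mathcal A_\e(y,U)\,U_\sigma,\qquad U(0,\sigma)=(\e t(\sigma),k(\sigma)^2).
\]

\emph{Step 2: solution of the Cauchy problem.} Fix $y_1\in(y_0,k_0)$ and a real $\sigma_0$. Consider complex $y$ and $U$ with $|y|<y_1$ and $|U-U(0,\sigma_0)|_\infty<\rho$. If $\rho$ and $\e$ are small, then the radicand in \eqref{eq:nl} has real part at least $(k_0^2-y_1^2)/2$. Hence $\mathcal A_\e$ is holomorphic and bounded on this set, uniformly in $\e$, $\sigma_0$ and $\Gamma$.

By Lemma~\ref{lem:CK}, for small $\e$ there is an analytic solution near $[-y_0,y_0]\times\{\sigma_0\}$. By uniqueness, these local solutions are real for real arguments, agree on overlaps, and form a solution that is periodic in $\sigma$. The same lemma gives $U(y,\sigma)=U(0,\sigma)+O(\e)$. We have thus obtained an analytic positive solution on the closed band, satisfying
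\begin{equation}
\label{eq:estimates}
M=O(\e),\qquad N=O(\e),\qquad \ell=(k^2-y^2)^{-1/2}+O(\e).
\end{equation}

\emph{Step 3: the immersion.} By Bonnet's theorem, this solution is the second fundamental form of an analytic isometric immersion $f$ of $[-w,w]\times\R$. The curve $f(0,\cdot)$ has curvature $\e k$ and torsion $\pm\e t$. Composing $f$ with an isometry of $\R^3$, we may assume that $f(0,\theta)=\e^{-1}\Gamma(\e\theta)$.

Along the equator, $(e_2,\n,\pm e_1)$ is the Frenet frame of this closed curve. Hence $f$ and $f(\cdot,\cdot+2\pi A)$ have the same fundamental forms, and the same position and frame at $(0,0)$. They therefore coincide, and $f$ descends to the band.

\emph{Step 4: injectivity.} Suppose that $f(r,\theta)=f(r',\theta')$. Then $|f(0,\theta)-f(0,\theta')|\le2w$. By the third condition in Definition~\ref{def:uniform}, we may choose $\theta'$ so that both points lie in the rectangle
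\[
Q=[-w,w]\times[\theta-2C_0w,\ \theta+2C_0w].
\]
Let $a_i=e_i(0,\theta)$. By \eqref{eq:frame} and \eqref{eq:estimates}, the derivatives $\partial_\theta e_1$, $\partial_\theta e_2$ and $\partial_re_2$ are $O(\e)$. Since $Q$ has diameter $O(\e)$, we have $e_2=a_2+O(\e^2)$ in $Q$. Along the meridian through $(0,\theta)$, the vector $e_1$ turns away from $a_1$ by an angle of at most
\[
\Big|\int_0^{\pm y_0}\ell\,dy\Big|\le\arcsin(y_0/k_0)+O(\e).
\]
As $\arcsin(y_0/k_0)<\pi/2$, it follows that $e_1\cdot a_1\ge\mu$ in $Q$, for a constant $\mu>0$ and all small $\e$.

Thus, the Jacobian matrix of $(f\cdot a_1,f\cdot a_2)$ in $Q$ is
\[
\operatorname{diag}(e_1\cdot a_1,\,1)+O(\e^2).
\]
Its symmetric part is positive-definite and $Q$ is convex, so this map is injective on $Q$. Hence the two points coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embedding}}

We start with the second item. The single curve $\Gamma$ is a uniform family, with $k_0>\Theta/4\pi$. Choose $y_0\in(\Theta/4\pi,k_0)$ and $\e=1/A$. For large $A$ we have $\e\le\e_0$ and
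\[
w=\arcsin\frac{\Theta}{4\pi A}\le\e y_0 .
\]
The claim follows by restricting the embedding given by Proposition~\ref{prop:strip}.

For the first item, Lemma~\ref{lem:coils} provides a uniform family containing curves of every length greater than or equal to some $\ell_*$. Fix $0<y_0<\min(k_0,2\pi/\ell_*)$, and set $w_*=\e_0y_0$. Let $w\le w_*$. If $A\sin w<1$, then $f_{1/A}$ is the required embedding. Otherwise, set $\e=w/y_0\le\e_0$. Then
\[
2\pi A\e=\frac{2\pi Aw}{y_0}\ge\frac{2\pi}{y_0}\ge\ell_* ,
\]
so the family contains a curve of length $2\pi A\e$. Proposition~\ref{prop:strip} completes the proof. \qed

\section{Discussion: extensions and open questions}
\label{sec:discussion}

\paragraph{Other annuli}
Proposition~\ref{prop:horizon} applies to every metric \eqref{eq:metric}. If $\phi'$ extends continuously to the ends, with $\phi'(r_1)>0>\phi'(r_2)$, then it gives
\[
c\ge\min\{\phi'(r_1),-\phi'(r_2)\}
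\]
at every point of every immersion. Indeed, a smaller value of $c$ produces horizons on both sides, since $V_b\ge\phi'^2$.

\paragraph{The role of symmetry}
Total curvature alone is not an obstruction for discs. Removing a thin strip about a meridian from a band in Theorem~\ref{thm:embedding} leaves an embedded disc of curvature one, whose total curvature can be arbitrarily large. Thus Theorem~\ref{thm:disc} depends on the rotational symmetry of the metric, and not only on the topology.

\paragraph{Wide bands}
We have not determined for which pairs $(A,w)$ an embedding exists, and our constant $w_*$ is not explicit. For $w>\pi/6$, Theorem~\ref{thm:band} excludes immersions beyond the horizon with $\lambda\le2\sin w$. It does not exclude embeddings whose equator winds more than that. We expect that there are none when $w$ is close to $\pi/2$, but we have no proof.

\paragraph{The energy beyond the horizon}
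Corollary~\ref{cor:energy} gives no rate for the divergence of $h^{-2}\inf E_h$. Inequality \eqref{eq:cone} shows that an isometric immersion of the punctured disc has a bending energy that diverges at least logarithmically. Deducing a lower bound on $E_h$ would require a version of Proposition~\ref{prop:horizon} for approximate isometries.

\appendix
\section{Technical lemmas}

\begin{lemma}
\label{lem:fourier}
Let $T:\R/2\pi\lambda\Z\to\R^3$ be smooth, with $|T|=|T_u|=1$. Then
\[
\langle|T_{uu}+T|^2\rangle\ge(1-\lambda^{-2})(4\lambda^{-2}-1).
\]
\end{lemma}

\begin{proof}
Write $T=\sum_{j\in\Z}a_je^{iju/\lambda}$, and let $x_j=j^2/\lambda^2-1$. By Parseval's identity,
\[
\sum|a_j|^2=1,\qquad\sum x_j|a_j|^2=0,\qquad\sum x_j^2|a_j|^2=\langle|T_{uu}+T|^2\rangle .
\]
Since $(j^2-1)(j^2-4)\ge0$ for every integer $j$, we have $(x_j-x_1)(x_j-x_2)\ge0$. Multiplying by $|a_j|^2$ and summing gives $\sum x_j^2|a_j|^2\ge-x_1x_2$.
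\end{proof}

\begin{lemma}
\label{lem:CK}
Let $\mathcal A(y,W)$ be a $2\times2$ matrix whose entries are holomorphic and bounded by $C$ for $|y|<y_1$ and $|W|_\infty<\rho$. Let $W_0(\sigma)$ be holomorphic for $|\sigma|<\delta$, with $W_0(0)=0$ and $|W_0|_\infty\le C$. For every $y_0<y_1$ there are positive constants $\e_0,\eta,C'$, depending only on $C,\rho,\delta,y_0,y_1$, such that for $0<\e\le\e_0$ the problem
\[
W_y=\e\,\mathcal A(y,W)\,W_\sigma,\qquad W(0,\sigma)=W_0(\sigma)
\]
has a unique holomorphic solution on a neighborhood of $\{|y|\le y_0,\ |\sigma|\le\eta\}$. It satisfies $|W(y,0)|_\infty\le C'\e$ for $|y|\le y_0$.
\end{lemma}

\begin{proof}
We use Cauchy's method of majorants. The entries of $\mathcal A$ are majorized by
\[
C\,(1-y/y_1)^{-1}\big(1-(W_1+W_2)/\rho\big)^{-1},
\]
and the components of $W_0$ by $C\sigma/(\delta-\sigma)$. Hence both components of the unique formal solution are majorized by $Z(S(y),\sigma)$, where
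\[
S(y)=-\e y_1\log(1-y/y_1)
\]
and $Z$ solves
\[
Z_S=\frac{2C}{1-2Z/\rho}\,Z_\sigma,\qquad Z(0,\sigma)=\frac{C\sigma}{\delta-\sigma}.
\]
This problem does not involve $\e$. By the Cauchy--Kovalevskaya theorem, $Z$ is holomorphic near the origin, and $Z(0,0)=0$. Choose $\eta$ so that its series converges, with sum less than $\rho/2$, at $S=\sigma=2\eta$. Choose $\e_0$ so that $S(y_0)\le\eta$.

The series $S$ and $Z$ have non-negative coefficients. Hence the formal solution converges on a neighborhood of the stated set, and takes values in the domain of $\mathcal A$. Moreover, $|W(y,0)|_\infty\le Z(S(y_0),0)\le C'\e$.
\end{proof}

\begin{lemma}
\label{lem:coils}
There is a uniform family containing curves of every sufficiently large length.
\end{lemma}

\begin{proof}
For integers $m\ge2$ and $u\in\R/2\pi m\Z$, define
\[
\Gamma_m(u)=\Big((m+\cos u)\cos\frac um,\ (m+\cos u)\sin\frac um,\ \sin u\Big).
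\]
Fix a real $u_0$. After a rotation by $-u_0/m$ about the vertical axis and a translation by $(-m,0,0)$, the map $u\mapsto\Gamma_m(u_0+u)$ converges as $m\to\infty$ to the helix
\[
(\cos(u_0+u),\ u,\ \sin(u_0+u)).
\]
The convergence is uniform in $u_0$, and in $u$ on compact subsets of $\mathbb C$. The helix has constant speed $\sqrt2$, and constant curvature $1/2$. Hence, for $m\ge m_0$, the arclength parametrizations satisfy the first two conditions of Definition~\ref{def:uniform}, with constants independent of $m$.

The point $\Gamma_m(u)$ has polar angle $u/m$, and its distance from the axis is at least $m-1$. Thus, for $|u-u'|\le\pi m$,
\[
|\Gamma_m(u)-\Gamma_m(u')|\ge2(m-1)\sin\frac{|u-u'|}{2m}\ge\frac{|u-u'|}{\pi}.
\]
Since $|\Gamma_m'|\le2$, the third condition follows.

The dilations $\mu\Gamma_m$, with $m\ge m_0$ and $1\le\mu\le2$, therefore form a uniform family. The length of $\Gamma_m$ is asymptotic to $2\sqrt2\pi m$, so their lengths cover a half-line.
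\end{proof}

\begin{lemma}
\label{lem:circle}
The unit circle is a $C^\infty$ limit of embedded closed analytic curves of length $2\pi$, each having constant curvature greater than one.
\end{lemma}

\begin{proof}
For $\delta>0$, let $T$ be the radial projection onto the unit sphere of the curve $(\cos v,\sin v,\delta\cos2v)$. Parametrize $T$ by arclength, and denote its length by $2\pi\lambda$. This curve is invariant under the rotation by $\pi/2$ about the vertical axis, followed by the reflection in the horizontal plane. That map fixes no non-zero vector, so $T$ has mean zero.

Hence $\Gamma(\sigma)=\int_0^\sigma T(\lambda\sigma')\,d\sigma'$ is a closed analytic curve of length $2\pi$ and constant curvature $\lambda$. It is not planar, so $\lambda>1$ by Fenchel's theorem. As $\delta\to0$ it converges smoothly to a unit circle, and in particular it is embedded for small $\delta$.
\end{proof}

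{\footnotesize
\begin{thebibliography}{ZMS26}

\bibitem[AS17]{AS17} S.~Al Mosleh and C.~Santangelo, \emph{Nonlinear mechanics of rigidifying curves}, Phys. Rev. E \textbf{96} (2017), 013003.

\bibitem[Bou62]{Bou62} E.~Bour, \emph{Th\'eorie de la d\'eformation des surfaces}, J. \'Ecole Imp\'eriale Polytechnique \textbf{22} (1862), 1--148.

\bibitem[CV27]{CV27} S.~Cohn-Vossen, \emph{Zwei S\"atze \"uber die Starrheit der Eifl\"achen}, Nachr. Ges. Wiss. G\"ottingen (1927), 125--134.

\bibitem[ESK09]{ESK09} E.~Efrati, E.~Sharon and R.~Kupferman, \emph{Elastic theory of unconstrained non-Euclidean plates}, J. Mech. Phys. Solids \textbf{57} (2009), 762--775.

\bibitem[Fen29]{Fen29} W.~Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math. Ann. \textbf{101} (1929), 238--252.

\bibitem[Fom64]{Fom64} V.~T.~Fomenko, \emph{Bending and unique determination of surfaces of positive curvature with boundary}, Mat. Sb. \textbf{63(105)} (1964), 409--425.

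\bibitem[GM20]{GM20} J.~A.~G\'alvez and P.~Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. \textbf{116} (2020), 459--480.

\bibitem[GR70]{GR70} M.~Gromov and V.~A.~Rokhlin, \emph{Embeddings and immersions in Riemannian geometry}, Russian Math. Surveys \textbf{25} (1970), no.~5, 1--57.

\bibitem[Hon01]{Hon01} J.~Hong, \emph{Positive disks with prescribed mean curvature on the boundary}, Asian J. Math. \textbf{5} (2001), 473--492.

\bibitem[Hon02]{Hon02} J.~Hong, \emph{Some new developments of realization of surfaces into $R^3$}, Proceedings of the ICM (Beijing, 2002); arXiv:math/0304391.

\bibitem[Hop83]{Hop83} H.~Hopf, \emph{Differential geometry in the large}, Lecture Notes in Math. 1000, Springer, 1983.

\bibitem[HV18]{HV18} P.~Hornung and I.~Vel\v{c}i\'c, \emph{Regularity of intrinsically convex $W^{2,2}$ surfaces and a derivation of a homogenized bending theory of convex shells}, J. Math. Pures Appl. \textbf{115} (2018), 1--23.

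\bibitem[KES07]{KES07} Y.~Klein, E.~Efrati and E.~Sharon, \emph{Shaping of elastic sheets by prescription of non-Euclidean metrics}, Science \textbf{315} (2007), 1116--1120.

\bibitem[LP11]{LP11} M.~Lewicka and M.~R.~Pakzad, \emph{Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics}, ESAIM Control Optim. Calc. Var. \textbf{17} (2011), 1158--1173.

\bibitem[Poz73]{Poz73} E.~G.~Poznyak, \emph{Isometric immersions of two-dimensional Riemannian metrics in Euclidean space}, Russian Math. Surveys \textbf{28} (1973), no.~4, 47--77.

\bibitem[Vek62]{Vek62} I.~N.~Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\bibitem[ZMS26]{ZMS26} Y.~Zhang, M.~Moshe and E.~Sharon, \emph{Isometric incompatibility in growing elastic sheets}, arXiv:2603.21112 (2026).

\end{thebibliography}}

\end{document}
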